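\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\begin{document}

\title{Extension Sets in the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subvariety of the polydisc $\D^n$ has the extension property if every bounded holomorphic function on it extends to $\D^n$ with the same norm. Retracts have this property, and a set with this property is a Carath\'eodory set. We determine when these two implications can be reversed for algebraic subsets of $\D^n$: the first exactly when $n\le 2$, the second exactly when $n\le 3$.

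\noindent To each convex $n$-gon we attach a smooth algebraic surface in $\D^n$ which is not a retract, and from which even matrix-valued functions extend, with the same norm, to the Schur--Agler class. The proof adapts the model $(A+A^*M_z,M_z)$ for $\Gamma$-contractions. A triangle gives
\[
\cK=\{z\in\D^3: z_1+z_2+z_3=z_1z_2+z_2z_3+z_3z_1\}.
\]
Together with a theorem of Kosi\'nski and McCarthy, this completes the list of algebraic extension sets in the tridisc. We then prove that the Carath\'eodory set $\cK\times\D\subseteq\D^4$ does not have the extension property.
\end{abstract}

\maketitle

\section{Introduction}

The study of norm preserving extensions from subvarieties of the polydisc goes back to Rudin \cite[Chapter 7]{Ru}. A subvariety $V\subseteq\D^n$ is said to have the \textit{extension property} if each bounded holomorphic function $f$ on $V$ is the restriction of some $F\in H^\infty(\D^n)$ with
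\[
\sup_{\D^n}|F|=\sup_V|f|.
\]
If $V$ is a \textit{retract}, that is, if there is a holomorphic map $R:\D^n\to V$ fixing every point of $V$, then $F=f\circ R$ will do. In \cite{AM}, Agler and McCarthy used And\^o's inequality to show that in the bidisc there are no other examples among relatively polynomially convex sets. Whether the same is true for $n\geq3$ has been the basic question in the subject since then.

The answer is known to be affirmative for algebraic curves, by work of Kosi\'nski and McCarthy \cite{KM2} for $n=3$ and of Maciaszek \cite{Ma} in general. Extension sets are also retracts in the Euclidean ball \cite{KM1}. Outside the polydisc there are other examples: Agler, Lykova and Young \cite{ALY} found certain unions of two discs in the symmetrized bidisc (see also \cite{AKM}).

A useful necessary condition was isolated by Kosi\'nski and Zwonek \cite{KZ}. They call $V$ a \textit{Carath\'eodory set} if its intrinsic Carath\'eodory distance is the one inherited from $\D^n$. Thus
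\begin{equation}\label{chain}
\text{retract}\ \Longrightarrow\ \text{extension property}\ \Longrightarrow\ \text{Carath\'eodory set}.
\end{equation}
They also found surfaces in $\D^3$ which are Carath\'eodory sets but not retracts. Later Kosi\'nski and McCarthy \cite{KM3} proved that, up to isomorphism, the only algebraic example in $\D^3$ is
\[
\cK=\{z\in\D^3: z_1+z_2+z_3=z_1z_2+z_2z_3+z_3z_1\}.
\]
These results control interpolation at two points. They do not decide whether $\cK$ has the extension property, and hence they do not say which arrow in \eqref{chain} is strict. To the best of our knowledge, this question has remained open.

In this paper we show that both arrows are strict, and we find the dimension in which each becomes so. The set $\cK$ has the extension property, and it is the first of a family of surfaces $V_E\subseteq\D^n$, indexed by convex $n$-gons $E$, which have this property without being retracts (Theorems \ref{notretract} and \ref{main}). On the other hand, $\cK\times\D$ is a Carath\'eodory set without the extension property (Theorem \ref{product}).

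Our method comes from operator theory on the symmetrized bidisc
\[
\Gamma=\{(\beta+\bar\beta p,p):|\beta|\le1,\ |p|\le1\}.
\]
Agler and Young \cite{AY1,AY2} proved that $\Gamma$-contractions have normal boundary dilations, and that the pure $\Gamma$-isometries are the pairs $(A+A^*M_z,M_z)$ with $A$ of numerical radius at most one. Bhattacharyya, Pal and Shyam Roy \cite{BPR} obtained $A$ from an operator equation. Sarkar \cite{Sa} placed the pencil $A+A^*M_z$ on the minimal isometric dilation space of the second operator $P$, and obtained the operator form $S=X+PX^*$ of the relation $s=\beta+\bar\beta p$. We observe that this representation makes no use of the shape of the disc in which $\beta$ lies. If the disc is replaced by a polygon, the numerical range of $A$ is controlled by one inequality for each side. These inequalities say that the coordinate functions of a surface in $\D^n$ act as contractions.

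Here is how the paper is arranged.

Section 2 collects the results that we quote.

Section 3 constructs the surfaces $V_E$ and shows that they are not retracts.

Section 4 gives the pencil model and the resulting norm inequality.

Section 5 proves the extension theorem and classifies the algebraic extension sets in $\D^3$.

Section 6 treats $\cK\times\D$.

Section 7 contains two applications and the problem that we leave open.

Throughout, $M_d$ denotes the $d\times d$ complex matrices with the operator norm, and $\re X=(X+X^*)/2$.

\section{Preliminaries}

We first fix the terminology and state the known theorems that will be needed.

An \textit{algebraic subset} of $\D^n$ is a non-empty set of common zeros in $\D^n$ of a family of polynomials. A function on such a set $V$ is holomorphic if it is locally the restriction of a holomorphic function. If norm preserving extensions are required only for restrictions of polynomials, one speaks of the \textit{polynomial extension property}. Let $\delta(a,b)=|a-b|/|1-\bar ba|$ on $\D$, and let
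\[
c_V(\lambda,\mu)=\sup\{\delta(g(\lambda),g(\mu)): g:V\to\D\text{ holomorphic}\}.
\]
Then $c_{\D^n}(\lambda,\mu)=\max_j\delta(\lambda_j,\mu_j)$, and $V$ is a Carath\'eodory set precisely when $c_V=c_{\D^n}$ on $V\times V$.

The next two theorems are from \cite{AM} and \cite{KM3}. They enter only in Corollaries \ref{tridisc} and \ref{summary}.

\begin{Theorem}\label{AMthm}
\textsf{(Agler and McCarthy)} An algebraic subset of $\D^2$ with the polynomial extension property is a retract.
\end{Theorem}

\begin{Theorem}\label{KMthm}
\textsf{(Kosi\'nski and McCarthy)} An algebraic Carath\'eodory set in $\D^3$ is either a retract or biholomorphic to $\cK$.
\end{Theorem}

We also use the product property proved in \cite{JP}.

\begin{Theorem}\label{JPthm}
\textsf{(Jarnicki and Pflug)} For domains $G_1\subseteq\C^{k}$ and $G_2\subseteq\C^{l}$,
\[
c_{G_1\times G_2}\big((\lambda_1,\lambda_2),(\mu_1,\mu_2)\big)=\max_{i=1,2}c_{G_i}(\lambda_i,\mu_i).
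\]
\end{Theorem}

A holomorphic function $F:\D^n\to M_d$ belongs to the \textit{Schur--Agler class} if $\|F(T)\|\le1$ for every commuting $n$-tuple $T$ of strict contractions. Such a function is bounded by one on $\D^n$, and the class is closed under locally uniform limits. For the following interpolation theorem see \cite{Ag,BT}.

\begin{Theorem}\label{Pick}
\textsf{(Agler; Ball and Trent)} Let $z^1,\dots,z^N$ be distinct points of $\D^n$, and let $W_1,\dots,W_N\in M_d$. Suppose that there are positive semidefinite block matrices $[\Delta^j_{ba}]_{b,a=1}^N$, $1\le j\le n$, such that
\[
I-W_b^*W_a=\sum_{j=1}^n\big(1-\overline{z_j^b}z_j^a\big)\Delta^j_{ba}\qquad(1\le a,b\le N).
\]
Then some $F$ in the Schur--Agler class satisfies $F(z^a)=W_a$ for all $a$.
\end{Theorem}

The last result is classical \cite[Chapter II, \S6]{Ka}.

\begin{Theorem}\label{Rellich}
\textsf{(Rellich)} Let $H$ be a matrix function which is holomorphic near $\theta_0\in\mathbb{R}$ and Hermitian at real points. Then $H=U\Lambda U^{-1}$ near $\theta_0$, where $U$ and $\Lambda$ are holomorphic, $\Lambda$ is diagonal, and $U$ is unitary at real points.
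\end{Theorem}

\section{Polygonal Surfaces in the Polydisc}

This section introduces our examples and describes their geometry.

Let $E\subseteq\C$ be a compact convex polygon with vertices $e_1,\dots,e_n$, $n\ge3$, and with $0$ in its interior. Fix weights $w_j>0$ with $\sum w_j=1$ and $\sum w_je_j=0$. Define
\[
C=\{\beta\in\C:2\re(e_j\beta)<1,\ 1\le j\le n\},\qquad
\Omega_E=\{(\beta+\bar\beta p,p):\beta\in C,\ p\in\D\}.
\]
The set $C$ is a bounded open polygon containing $0$. For $p\in\D$, the equation $s=\beta+\bar\beta p$ has the unique solution $\beta=(s-\bar sp)/(1-|p|^2)$. Hence $\Omega_E$ is a bounded domain in $\C^2$, homeomorphic to $C\times\D$.

For $e\in\C$ and $(s,p)\in\C^2$, put
\begin{equation}\label{q}
q_e(s,p)=|1-es|^2-|p-\bar es|^2=1-|p|^2-2\re\big(e(s-\bar sp)\big).
\end{equation}
When $p\in\D$ this equals $(1-|p|^2)(1-2\re(e\beta))$. So, for every $e\in E$, the function
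\[
\Phi_e(s,p)=\frac{p-\bar es}{1-es}
\]
maps $\Omega_E$ holomorphically into $\D$. For $|e|=1/2$ these are, up to unimodular factors, the functions that Agler and Young use on the symmetrized bidisc. Set
\[
\iota=(\Phi_{e_1},\dots,\Phi_{e_n}):\Omega_E\to\D^n,\qquad V_E=\iota(\Omega_E).
\]

\begin{Theorem}\label{surface}
The set $V_E$ is an algebraic subset of $\D^n$ and a complex submanifold, and $\iota:\Omega_E\to V_E$ is biholomorphic.
\end{Theorem}

\begin{proof}
For $z\in\D^n$ consider the linear system
\begin{equation}\label{system}
p+s(e_jz_j-\bar e_j)=z_j\qquad(1\le j\le n)
\end{equation}
in the unknowns $s$ and $p$. Its coefficient matrix has rank two. Otherwise $e_jz_j-\bar e_j=c$ for some $c$ and all $j$. Then $|c+\bar e_j|<|e_j|$, so $\re(ce_j)<0$ for all $j$, which contradicts $\sum w_je_j=0$. Thus \eqref{system} has at most one solution, and it has one exactly when the matrix with rows $(1,\ e_jz_j-\bar e_j,\ z_j)$ has rank two. This is an algebraic condition on $z\in\D^n$.

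If $z=\iota(s,p)$, then $(s,p)$ solves \eqref{system}. Conversely, let $(s,p)$ be a solution, so that $p-\bar e_js=z_j(1-e_js)$. Then
\[
q_{e_j}(s,p)=(1-|z_j|^2)|1-e_js|^2\ge0,
\]
with equality for at most one $j$. Hence $1-|p|^2=\sum w_jq_{e_j}(s,p)>0$. If $1-e_js=0$, then $p=\bar e_js$ has modulus one, which is now excluded. So $q_{e_j}(s,p)>0$ for all $j$. This means that $(s,p)\in\Omega_E$, and $z=\iota(s,p)$.

Finally, near each point of $V_E$, Cramer's rule applied to two suitable equations in \eqref{system} gives a holomorphic map, defined on an open subset of $\D^n$, which agrees with $\iota^{-1}$ on $V_E$. So $\iota$ is an embedding.
\end{proof}

\begin{Theorem}\label{notretract}
The surface $V_E$ is not a retract of $\D^n$.
\end{Theorem}

\begin{proof}
Suppose that $R:\D^n\to V_E$ is a retraction. Since $0=\iota(0,0)\in V_E$, the matrix $R'(0)$ is an idempotent whose range is the tangent space
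\[
T_0V_E=\operatorname{span}\{(1,\dots,1),\ (\bar e_1,\dots,\bar e_n)\}.
\]
By the Schwarz lemma, the moduli of the entries in each row of $R'(0)$ have sum at most one. The entries themselves have sum one, because $(1,\dots,1)$ is fixed. Therefore $R'(0)$ is a real matrix, and its range is closed under conjugation. It follows that $e_j=a+b\bar e_j$ for some $a,b\in\C$ and all $j$. But the non-zero real affine map $e\mapsto e-a-b\bar e$ cannot vanish at three non-collinear points.
\end{proof}

We now identify the case of an equilateral triangle. Let $e_j=\exp(2\pi ij/3)$, $j=1,2,3$, so that $e_j^2=\bar e_j$. Introduce linear coordinates $(u,x,y)$ on $\C^3$ by
\begin{equation}\label{uxy}
z_j=u+e_jx+\bar e_jy\qquad(j=1,2,3).
\end{equation}
Then $|u|^2+|x|^2+|y|^2=\frac13\sum|z_j|^2$. Comparing the coefficients of $1$, $e_j$ and $\bar e_j$ turns \eqref{system} into
\begin{equation}\label{system3}
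p=u-sy,\qquad x=su,\qquad y=s(x-1).
\end{equation}

\begin{Proposition}\label{triangle}
For this triangle, the rotation $z\mapsto(\bar e_1z_1,\bar e_2z_2,\bar e_3z_3)$ maps $V_E$ onto $\cK$.
\end{Proposition}

\begin{proof}
Since $|x|<1$ on $\D^3$, the system \eqref{system3} is solvable exactly when $x=x^2-uy$. Put $\zeta_j=\bar e_jz_j$. Then $3x=\sum\zeta_j$, $3u=\sum e_j\zeta_j$ and $3y=\sum\bar e_j\zeta_j$. Hence
\[
9(x^2-uy)=\sum_{j,k}(1-e_j\bar e_k)\zeta_j\zeta_k=3\sum_{j<k}\zeta_j\zeta_k,
\]
and the condition becomes $\sum\zeta_j=\sum_{j<k}\zeta_j\zeta_k$.
\end{proof}

\section{Representation of $E$-contractions}

We return to a general polygon $E$, and represent the matrices that arise in interpolation problems on $V_E$ by means of a linear pencil.

Let $(S,P)$ be a commuting pair on a finite dimensional Hilbert space $\cH$. Assume that $\cH$ is spanned by joint eigenvectors and that the joint eigenvalues lie in $\Omega_E$. Let $Q_\lambda$ be the spectral idempotent of the joint eigenvalue $\lambda$. For $f:\Omega_E\to M_d$, put
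\[
f(S,P)=\sum_\lambda f(\lambda)\otimes Q_\lambda .
\]
We call such a pair an \textit{$E$-contraction} if $\|\Phi_{e_j}(S,P)\|\le1$ for $1\le j\le n$. The numerical range of a matrix $A$ is denoted by $W(A)$.

The next theorem is the polygonal counterpart of the model in \cite{Sa}, and \eqref{fund} is the fundamental equation of \cite{BPR} for the adjoint pair. Pencils of the same kind occur in Liv\v{s}ic's theory of commutative vessels \cite{LKMV}.

\begin{Theorem}\label{model}
Let $(S,P)$ be an $E$-contraction on $\cH$. Then $\|P\|\le1$. Put $D=(I-PP^*)^{1/2}$ and $\cD=D\cH$. There is an operator $A$ on $\cD$ with $W(A)\subseteq\overline C$ such that
\begin{equation}\label{fund}
S-PS^*=DAD
\end{equation}
and
\begin{equation}\label{inter}
DS^*=A^*D+ADP^*.
\end{equation}
Moreover, the map $\Pi:\cH\to H^2_{\cD}(\D)$ given by $(\Pi h)(\zeta)=D(I-\zeta P^*)^{-1}h$ is an isometry, and
\[
\Pi P^*=M_\zeta^*\Pi,\qquad \Pi S^*=(A+A^*M_\zeta)^*\Pi .
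\]
\end{Theorem}

\begin{proof}
Let $Y=S-PS^*$. For every $e\in\C$,
\[
(I-eS)(I-eS)^*-(P-\bar eS)(P-\bar eS)^*=I-PP^*-2\re(eY).
\]
For $e=e_j$ the left side is positive, because $(I-e_jS)^{-1}(P-\bar e_jS)$ is a contraction. The right side is real affine in $e$. Therefore
\begin{equation}\label{ineq}
2\re(eY)\le I-PP^*\qquad(e\in E).
\end{equation}
Taking $e=0$ gives $\|P\|\le1$. Since $E$ contains a disc about $0$, the real and imaginary parts of $Y$ lie between $-cD^2$ and $cD^2$ for some $c>0$. So they vanish on $\ker D$ and take values in $\cD$. As $D$ is invertible on $\cD$, we obtain \eqref{fund}. Now \eqref{ineq} says that $2\re(e_jA)\le I$ for all $j$, that is, $W(A)\subseteq\overline C$.

Using $S^*P^*=P^*S^*$, we compute
\[
D(A^*D+ADP^*)=(S^*-SP^*)+(S-PS^*)P^*=D^2S^*.
\]
Both sides of \eqref{inter} take values in $\cD$, where $D$ is injective. So \eqref{inter} follows.

The eigenvalues of $P$ lie in $\D$. Hence $P^{*k}\to0$, and
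\[
\|\Pi h\|^2=\sum_{k\ge0}\big(\|P^{*k}h\|^2-\|P^{*(k+1)}h\|^2\big)=\|h\|^2.
\]
The first intertwining relation is immediate. The second is obtained, coefficient by coefficient, by multiplying \eqref{inter} on the right by $P^{*k}$.
\end{proof}

The functions to be extended have no boundary regularity, so some care is needed in evaluating them on the pencil. Let $A$ be a matrix with $W(A)\subseteq C$, and let $\zeta\in\D$. If $v$ is a unit eigenvector of $A+A^*\zeta$, its eigenvalue is $\sigma=\beta+\bar\beta\zeta$ with $\beta=\langle Av,v\rangle$. Hence $(\sigma,\zeta)\in\Omega_E$. For holomorphic $f:\Omega_E\to M_d$ we may therefore define
\[
f_A(\zeta)=\frac1{2\pi i}\oint f(\sigma,\zeta)\otimes(\sigma-A-A^*\zeta)^{-1}\,d\sigma,
\]
where the contour surrounds the spectrum inside $\{\sigma:(\sigma,\zeta)\in\Omega_E\}$. Locally in $\zeta$ the contour can be kept fixed, so $f_A$ is holomorphic on $\D$.

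\begin{Lemma}\label{pencil}
If $\|f\|\le1$ on $\Omega_E$ and $W(A)\subseteq C$, then $\|f_A\|\le1$ on $\D$.
\end{Lemma}

\begin{proof}
The function $e^{-i\theta/2}(A+A^*e^{i\theta})$ is entire in $\theta$ and Hermitian for real $\theta$. Fix $\zeta_0\in\T$. By Theorem \ref{Rellich}, near $\zeta_0$ we have
\[
A+A^*\zeta=U(\zeta)\operatorname{diag}(\sigma_k(\zeta))U(\zeta)^{-1},
\]
with $U$ holomorphic and $U(\zeta_0)$ unitary. For $\zeta\in\D$ near $\zeta_0$, the matrix $I\otimes U(\zeta)$ then conjugates $f_A(\zeta)$ to the direct sum of the contractions $f(\sigma_k(\zeta),\zeta)$. Thus
\[
\limsup_{\zeta\to\zeta_0}\|f_A(\zeta)\|\le\lim_{\zeta\to\zeta_0}\|U(\zeta)\|\,\|U(\zeta)^{-1}\|=1 .
\]
The maximum principle finishes the proof.
\end{proof}

\begin{Corollary}\label{vN}
Let $(S,P)$ be an $E$-contraction, and let $f:\Omega_E\to M_d$ be holomorphic with $\|f\|\le1$. Then $\|f(S,P)\|\le1$.
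\end{Corollary}

\begin{proof}
Take $A$, $D$ and $\Pi$ from Theorem \ref{model}, and let $0<r<1$. Then $W(rA)\subseteq C$, and the joint eigenvalues of $(rS,P)$ lie in $\Omega_E$. By Lemma \ref{pencil}, multiplication by $G=f_{rA}$ is a contraction $M_G$ on $\C^d\otimes H^2_{\cD}(\D)$.

Suppose that $S^*h=\bar sh$ and $P^*h=\bar ph$, with $h\neq0$. Then $\Pi h=(1-\bar p\zeta)^{-1}Dh$, and \eqref{inter} gives
\[
(rA+rA^*p)^*Dh=r\bar s\,Dh.
\]
Consequently, for $\xi\in\C^d$,
\[
M_G^*(\xi\otimes\Pi h)=f(rs,p)^*\xi\otimes\Pi h=(I\otimes\Pi)f(rS,P)^*(\xi\otimes h).
\]
Such vectors $h$ span $\cH$, and $\Pi$ is an isometry. Hence $\|f(rS,P)\|\le1$. Now let $r\to1$.
\end{proof}

\section{Norm Preserving Extensions}

We can now prove the extension theorem. The passage from Corollary \ref{vN} to interpolation is Agler's separation argument \cite{Ag}. For the symmetrized bidisc, realization theorems involving the whole circle of functions $\Phi_e$, $|e|=1/2$, are due to Agler and Young \cite{AY3} and to Bhattacharyya and Sau \cite{BS}.

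\begin{Theorem}\label{main}
Every holomorphic function $g:V_E\to M_d$ with $\|g\|\le1$ is the restriction of a function in the Schur--Agler class of $\D^n$. In particular, $V_E$ has the extension property, and so does $\cK$.
\end{Theorem}

\begin{proof}
Put $f=g\circ\iota$. Choose distinct points $\lambda_a=(s_a,p_a)\in\Omega_E$, $1\le a\le N$, and set $z^a=\iota(\lambda_a)$ and $W_a=f(\lambda_a)$. Let $\mathcal C$ be the convex cone of Hermitian block matrices
\[
\Big[\sum_{j=1}^n\big(1-\overline{z_j^b}z_j^a\big)\Delta^j_{ba}\Big]_{b,a=1}^N,\qquad \Delta^1,\dots,\Delta^n\ge0 .
\]
This cone is closed, since the diagonal blocks of the sum bound every $\Delta^j$. It contains each positive matrix $[X_{ba}]$: take $\Delta^1_{ba}=X_{ba}/(1-\overline{z_1^b}z_1^a)$, which is positive by the Schur product theorem, and take the other $\Delta^j$ to be zero.

We claim that $[I-W_b^*W_a]\in\mathcal C$. If not, there is a linear functional $L$, real on Hermitian matrices, with $L\ge0$ on $\mathcal C$ and
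\[
L\big([I-W_b^*W_a]\big)<0.
\]
On the space of functions $h$ from $\{1,\dots,N\}$ to row vectors of length $d$, define the positive semidefinite form
\[
\langle h,k\rangle=L\big([k(b)^*h(a)]_{b,a}\big).
\]
Multiplication by $a\mapsto z_j^a$ is contractive for this form, because $L\ge0$ on $\mathcal C$. The points $z^a$ are distinct, so multiplication by any scalar function is a polynomial in these $n$ operators. All such multiplications therefore pass to the quotient $\cH$ by the null vectors.

Let $S$ and $P$ be the multiplications by $s_a$ and $p_a$ on $\cH$. The classes of functions supported at one point span $\cH$, and those which are non-zero are joint eigenvectors. Also $\Phi_{e_j}(S,P)$ is multiplication by $z_j^a$. Thus $(S,P)$ is an $E$-contraction.

Let $h_i$ be the constant function equal to the $i$-th row of the identity matrix, and let $h=(h_1,\dots,h_d)\in\C^d\otimes\cH$. The $i$-th component of $f(S,P)h$ is the function whose value at $a$ is the $i$-th row of $W_a$. Hence
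\[
\|h\|^2-\|f(S,P)h\|^2=L\big([I-W_b^*W_a]\big)<0.
\]
This contradicts Corollary \ref{vN} and proves the claim.

By Theorem \ref{Pick}, on each finite subset of $V_E$ the function $g$ agrees with a member of the Schur--Agler class. Apply this to an increasing sequence of finite sets with dense union, and use Montel's theorem. The statement about $\cK$ follows from Proposition \ref{triangle}.
\end{proof}

In particular, $V_E$ is a Carath\'eodory set. The next result shows that none of its $n$ coordinates can be dispensed with, so that new examples appear in every dimension.

\begin{Proposition}\label{rigid}
Let $g=(g_1,\dots,g_m)$ be a biholomorphism of $\Omega_E$ onto a Carath\'eodory set $V\subseteq\D^m$. Then $m\ge n$. If $m=n$, then $V$ is the image of $V_E$ under an automorphism of $\D^n$.
\end{Proposition}

\begin{proof}
For all $\lambda,\mu\in\Omega_E$,
\[
\max_i\delta(g_i(\lambda),g_i(\mu))=c_{\Omega_E}(\lambda,\mu)=\max_k\delta(\Phi_{e_k}(\lambda),\Phi_{e_k}(\mu)).
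\]
Fix $j$. Since $e_j$ is a vertex, there is $\beta_0$ with $2\re(e_j\beta_0)=1>2\re(e_k\beta_0)$ for $k\ne j$. By \eqref{q}, as $r\uparrow1$ we have $|\Phi_{e_j}(r\beta_0,0)|\to1$, while the other $|\Phi_{e_k}(r\beta_0,0)|$ stay away from $1$. So $k=j$ is the only maximizer on a non-empty open set of pairs $(\lambda,\mu)$. This open set is covered by $m$ relatively closed sets, on the $i$-th of which
\[
\delta(g_i(\lambda),g_i(\mu))^2=\delta(\Phi_{e_j}(\lambda),\Phi_{e_j}(\mu))^2 .
\]
One of these sets has interior points. By real analyticity, the corresponding identity holds on $\Omega_E\times\Omega_E$. Taking $\mu=(0,0)$, we find an automorphism $\varphi$ of $\D$ with $|\varphi\circ g_i|=|\Phi_{e_j}|$. After a rotation, $\varphi\circ g_i=\Phi_{e_j}$. The behaviour at $(r\beta_0,0)$ shows that different indices $j$ give different indices $i$. Both assertions follow.
\end{proof}

\begin{Corollary}\label{tridisc}
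For an algebraic subset $V$ of $\D^3$ the following are equivalent:

(i) $V$ has the extension property.

(ii) $V$ is a Carath\'eodory set.

(iii) $V$ is a retract, or the image of $\cK$ under an automorphism of $\D^3$.
\end{Corollary}

\begin{proof}
Clearly (i) implies (ii). Theorem \ref{KMthm} and Propositions \ref{triangle} and \ref{rigid} show that (ii) implies (iii). Theorem \ref{main} shows that (iii) implies (i).
\end{proof}

\section{A Carath\'eodory Set without the Extension Property}

In this section we show that the extensions given by Theorem \ref{main} cannot be made to depend holomorphically on a parameter. Throughout, $E$ is the triangle of cube roots of unity, and we use the coordinates \eqref{uxy}. Note that $E$ contains the disc $|e|\le1/2$. Hence $C\subseteq\D$, and $|s|<2$ on $\Omega_E$.

We begin with a constraint on all norm preserving extensions of the function $\Phi_e$.

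\begin{Lemma}\label{coefficient}
Let $|e|=1/2$, and put $m_0=1-|e|^2$ and $m_1=\bar e-e^2$. Let $G$ be holomorphic on $\D^3$, with $|G|\le1$ and $G\circ\iota=\Phi_e$. Then the coefficient $\gamma$ of $x^2$ in the Taylor series of $G$ at $0$ satisfies
\[
\Big|\gamma-\frac{m_1^2}{m_0}\Big|\le m_0-\frac{|m_1|^2}{m_0}.
\]
\end{Lemma}

\begin{proof}
Since $\iota(0,p)=(p,p,p)$, we have $G(p,p,p)=p$. For $\theta\in\mathbb{R}^3$ and real $\varepsilon$, the Schwarz lemma shows that
\[
g_\varepsilon(p)=p^{-1}G(pe^{i\varepsilon\theta_1},pe^{i\varepsilon\theta_2},pe^{i\varepsilon\theta_3})
\]
is bounded by one on $\D$. Also $g_0=1$. So the derivative in $\varepsilon$ at $0$, which is $i\sum\theta_j\partial_jG(p,p,p)$, is purely imaginary. It follows that each $\partial_jG(p,p,p)$ is a real constant $\alpha_j$, and $\sum\alpha_j=1$. Put $\kappa=\sum\alpha_je_j$. Expanding along the diagonal $x=y=0$, we get
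\[
G=u+\kappa x+\bar\kappa y+a(u)x^2+b(u)xy+c(u)y^2+O\big((|x|+|y|)^3\big),
\]
where $a,b,c$ are holomorphic on $\D$ and $a(0)=\gamma$.

By \eqref{system3}, at the point $\iota(s,0)$ we have $y=-s+O(s^4)$, $u=-s^2+O(s^5)$ and $x=O(s^3)$. Therefore
\[
-\bar\kappa s+(c(0)-1)s^2+O(s^3)=\Phi_e(s,0)=-\bar es-|e|^2s^2+O(s^3).
\]
So $\kappa=e$ and $c(0)=m_0$.

Now take $\theta_j=e_j\xi+\bar e_j\bar\xi$ with $\xi\in\T$, and write $w=\xi^2$. At the point $(pe^{i\varepsilon\theta_j})_j$ we have $(u,x,y)=(p,\,i\varepsilon p\xi,\,i\varepsilon p\bar\xi)+O(\varepsilon^2)$. Thus, for fixed $p\ne0$,
\[
g_\varepsilon(p)=\sum\alpha_je^{i\varepsilon\theta_j}-\varepsilon^2p\big(a(p)w+b(p)+c(p)\bar w\big)+O(\varepsilon^3).
\]
Since $\theta_j^2=2+2\re(\bar e_jw)$, we also have
\[
\sum\alpha_j\theta_j^2-\Big(\sum\alpha_j\theta_j\Big)^2=2+2\re(\bar ew)-\big(2\re(e\xi)\big)^2=2m_0+2\re(m_1w).
\]
Consequently
\[
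1-|g_\varepsilon(p)|^2=2\varepsilon^2\Big(m_0+\re(m_1w)+\re\big[p\big(a(p)w+b(p)+c(p)\bar w\big)\big]\Big)+O(\varepsilon^3).
\]
The left side is non-negative, and $w\in\T$ is arbitrary. Hence
\[
\big|m_1+pa(p)+\overline{pc(p)}\big|\le m_0+\re\big(pb(p)\big)\qquad(p\in\D).
\]

The right side is a non-negative harmonic function, so it is the Poisson integral of a positive measure $\mu$ on $\T$ of mass $m_0$. The harmonic function inside the modulus is then the Poisson integral of a complex measure $\nu$ with $|\nu|\le\mu$. Reading off Fourier coefficients gives
\[
\int d\nu=m_1,\qquad\int\bar\zeta\,d\nu=\gamma,\qquad\int\zeta\,d\nu=\overline{c(0)}=\mu(\T).
\]
The last equality and $|\nu|\le\mu$ force $\zeta\,d\nu=d\mu$. So $m_1=\int\bar\zeta\,d\mu$ and $\gamma=\int\bar\zeta^2\,d\mu$. Finally,
\[
\Big|\gamma-\frac{m_1^2}{m_0}\Big|=\Big|\int\Big(\bar\zeta-\frac{m_1}{m_0}\Big)^2d\mu\Big|\le\int\Big|\bar\zeta-\frac{m_1}{m_0}\Big|^2d\mu=m_0-\frac{|m_1|^2}{m_0}.\qedhere
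\]
\end{proof}

\begin{Theorem}\label{product}
For every $n\ge4$, the smooth algebraic hypersurface $\cK\times\D^{n-3}$ of $\D^n$ is a Carath\'eodory set which does not have the extension property. It does not even have the polynomial extension property.
\end{Theorem}

\begin{proof}
By Proposition \ref{triangle} we may replace $\cK$ by $V_E$. Theorems \ref{surface}, \ref{main} and \ref{JPthm} show that $V_E\times\D^{n-3}$ is a Carath\'eodory set. For the negative assertions it suffices to take $n=4$, since additional variables can be set equal to zero.

Consider the function of Agler and Young
\[
f(s,p,t)=\frac{2tp-s}{2-ts}\qquad\big((s,p)\in\Omega_E,\ |t|\le1\big).
\]
For $t\in\T$ we have $f(\cdot,t)=t\Phi_{t/2}$. By the maximum principle in $t$, $|f|<1$. Suppose that $F$ is holomorphic on $\D^4$, with $|F|\le1$ and $F(\iota(s,p),t)=f(s,p,t)$.

The Taylor coefficients of $F(\cdot,t)$ at $0\in\D^3$ are bounded holomorphic functions of $t$. Let $B(t)$ be the coefficient of $x^2$. For almost every $t\in\T$ all the coefficients have radial limits. For such $t$, the functions $\bar tF(\cdot,rt)$ converge locally uniformly, as $r\uparrow1$, to a function $G$ to which Lemma \ref{coefficient} applies, with $e=t/2$ and $\gamma=\bar tB(t)$. Here $m_0=3/4$ and $m_1=\frac12\bar t(1-t^3/2)$, so that
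\[
\frac{m_1^2}{m_0}=\frac{\bar t^{\,2}}{3}\Big(1-\frac{t^3}{2}\Big)^2,\qquad m_0-\frac{|m_1|^2}{m_0}=\frac{1+\re t^3}{3}.
\]
Thus $H(t)=(1-t^3/2)^2-3tB(t)$ belongs to $H^\infty(\D)$ and satisfies
\[
H(0)=1,\qquad |H(t)|\le1+\re t^3\quad\text{a.e. on }\T.
\]
With $dm$ the normalized Lebesgue measure on $\T$, we obtain
\[
1=\Big|\int_{\T}H(t)\Big(1-\frac{t^3}2\Big)^2dm\Big|\le\int_{\T}(1+\re t^3)\Big(\frac54-\re t^3\Big)dm=\frac34 .
\]
This is absurd, so no such $F$ exists.

It remains to treat polynomials. On $V_E$ we have $|x|=|su|\le2|u|$ and $|u|^2+|x|^2\le1$, so $|x|^2\le4/5$. By \eqref{system3}, $s=-y\sum_{k\ge0}x^k$ and $p=u-sy$ are uniform limits on $V_E$ of polynomials in $z$. Since $|s|<2$, for each $r<1$ the function $f(s,p,rt)$ is a uniform limit of polynomials on $V_E\times\D$. Hence $f$ is a pointwise limit there of polynomials which are bounded by one on $V_E\times\D$. If these had norm preserving extensions, Montel's theorem would produce a function $F$ as above.
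\end{proof}

We can now describe both implications in \eqref{chain}.

\begin{Corollary}\label{summary}
Let $n\ge1$.

(i) Every algebraic subset of $\D^n$ with the extension property is a retract if and only if $n\le2$.

(ii) Every algebraic Carath\'eodory set in $\D^n$ has the extension property if and only if $n\le3$.
\end{Corollary}

\begin{proof}
Part (i) follows from Theorems \ref{AMthm}, \ref{notretract} and \ref{main}, and part (ii) from Corollary \ref{tridisc} and Theorem \ref{product}. In the lower dimensions, apply the positive results to $V\times\{0\}$ and restrict.
\end{proof}

\section{Concluding Remarks}

\noindent\textsf{(I) An inequality for three contractions:}

Von Neumann's inequality fails for general commuting triples. It holds, in a sharpened form, for triples which satisfy the equation of $\cK$.

\begin{Corollary}
Let $T=(T_1,T_2,T_3)$ be commuting contractions on a Hilbert space, each of spectral radius less than one, such that
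\[
T_1+T_2+T_3=T_1T_2+T_2T_3+T_3T_1.
\]
Then $\|Q(T)\|\le\sup_{\cK}\|Q\|$ for every matrix polynomial $Q$.
\end{Corollary}

\begin{proof}
We may assume that the supremum is less than one, and show that $\|Q(T)\|\le 1$. By Theorem \ref{main} and Proposition \ref{triangle}, some $F$ in the Schur--Agler class agrees with $Q$ on $\cK$. Let $\chi$ be the defining polynomial of $\cK$. After the rotation of Proposition \ref{triangle} it is a non-zero multiple of $x-x^2+uy$, whose gradient does not vanish on its zero set. Hence $F-Q$ is divisible by $\chi$ on $\D^3$. Since $\chi(T)=0$, we get $Q(T)=F(T)=\lim_{r\uparrow1}F(rT)$, which is a contraction.
\end{proof}

\noindent\textsf{(II) Other domains:}

Suppose that a domain $G$ has a holomorphic retraction $R$ onto a copy of $\D^3$. Then $\cK$ has the extension property in $G$, as one sees by composing extensions with $R$. It is not a retract of $G$, since a retraction would restrict to one of $\D^3$. This applies, for example, to the unit ball of $M_d$ for every $d\ge3$.

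\vspace{0.1in}

\noindent\textsf{(III) Classification in higher dimensions:}

Corollary \ref{tridisc} is confined to algebraic sets in three variables, and we have no classification for $n\ge4$. Theorem \ref{product} shows that any such classification must go beyond interpolation at two points. It also shows that the obvious attempt to build larger examples, by taking a product with a disc, fails.

\vspace{0.1in}

\noindent\textsf{Problem:} Let $V\subseteq\D^n$ be an algebraic subset with the extension property which is not a retract. Must $V$ be biholomorphic to one of the surfaces $V_E$?

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. 48 (1990), 47--66.

\bibitem{AKM} J. Agler, \L. Kosi\'nski and J. E. McCarthy, \emph{Complete norm-preserving extensions of holomorphic functions}, Israel J. Math. (2023).

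\bibitem{ALY} J. Agler, Z. Lykova and N. J. Young, \emph{Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc}, Mem. Amer. Math. Soc. 258 (2019).

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Norm preserving extensions of holomorphic functions from subvarieties of the bidisk}, Ann. of Math. 157 (2003), 289--312.

\bibitem{AY1} J. Agler and N. J. Young, \emph{A commutant lifting theorem for a domain in $\C^2$ and spectral interpolation}, J. Funct. Anal. 161 (1999), 452--477.

\bibitem{AY2} J. Agler and N. J. Young, \emph{A model theory for $\Gamma$-contractions}, J. Operator Theory 49 (2003), 45--60.

\bibitem{AY3} J. Agler and N. J. Young, \emph{Realization of functions on the symmetrized bidisc}, J. Math. Anal. Appl. 453 (2017), 227--240.

\bibitem{BT} J. A. Ball and T. T. Trent, \emph{Unitary colligations, reproducing kernel Hilbert spaces, and Nevanlinna--Pick interpolation in several variables}, J. Funct. Anal. 157 (1998), 1--61.

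\bibitem{BPR} T. Bhattacharyya, S. Pal and S. Shyam Roy, \emph{Dilations of $\Gamma$-contractions by solving operator equations}, Adv. Math. 230 (2012), 577--606.

\bibitem{BS} T. Bhattacharyya and H. Sau, \emph{Holomorphic functions on the symmetrized bidisk: realization, interpolation and extension}, J. Funct. Anal. 274 (2018), 504--524.

\bibitem{JP} M. Jarnicki and P. Pflug, \emph{The Carath\'eodory pseudodistance has the product property}, Math. Ann. 285 (1989), 161--164.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{KM1} \L. Kosi\'nski and J. E. McCarthy, \emph{Norm preserving extensions of bounded holomorphic functions}, Trans. Amer. Math. Soc. 371 (2019), 7243--7257.

\bibitem{KM2} \L. Kosi\'nski and J. E. McCarthy, \emph{Extensions of bounded holomorphic functions on the tridisk}, Rev. Mat. Iberoam. 36 (2020), 791--816.

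\bibitem{KM3} \L. Kosi\'nski and J. E. McCarthy, \emph{Carath\'eodory sets in the tridisk}, arXiv preprint.

\bibitem{KZ} \L. Kosi\'nski and W. Zwonek, \emph{Extension property and universal sets}, Canad. J. Math. 73 (2021), 717--736.

\bibitem{LKMV} M. S. Liv\v{s}ic, N. Kravitsky, A. S. Markus and V. Vinnikov, \emph{Theory of Commuting Nonselfadjoint Operators}, Kluwer, 1995.

\bibitem{Ma} K. Maciaszek, \emph{On polynomial extension property in $N$-disc}, arXiv preprint.

\bibitem{Ru} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{Sa} J. Sarkar, \emph{Operator theory on symmetrized bidisc}, Indiana Univ. Math. J. 64 (2015), 847--873.

\end{thebibliography}

\end{document}
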